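# A short proof of Biró's formula on cusp forms of weight 1/2 and pairs of quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biró found a summation formula linking products of four Fourier coefficients of Maass cusp forms of weight 1/2 with generalized class numbers of pairs of quadratic forms. We derive it by summing Selberg's pre-trace formula over pairs of Heegner points. The proof needs no auxiliary test functions, no integrals of products of hypergeometric functions and no approximation argument. It also gives an explicit class of admissible test functions.

## 1. Introduction

**1.1. Informal discussion of the result.** The main theorem of [B2] is an identity in the spirit of the Bruggeman–Kuznetsov formula. Each cusp form of weight 1/2 in a Hecke basis of Kohnen's space contributes four Fourier coefficients to its spectral side. Its arithmetic side counts pairs of binary quadratic forms, weighted by genus characters.

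Biró proves the identity by computing the inner product of two specially constructed automorphic functions. We obtain it by evaluating one automorphic kernel at finitely many points. The two proofs are compared in Subsection 1.7.

Summing a kernel over pairs of Heegner points and ordering the terms by the codiscriminant is an old idea. Gross and Zagier [G-Z] did this for the resolvent kernel. Chatzakos, Cherubini, Lester and Risager [C-C-L-R, Subsection 1.3], building on Patterson [P], did it for the counting function of the hyperbolic circle problem. They obtained averages of class numbers of pairs of forms with distinct squarefree discriminants, without characters. Our Lemma 2.2 is the same computation for arbitrary negative discriminants and with characters. Our contribution is the observation that Biró's integral transform is exactly the inverse Selberg transform, so that this computation gives his whole theorem.

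We keep most of the notation of [B2], which we now recall.

**1.2. Forms of weight 1/2 and their Shimura lifts.** Let $\mathbb H$ be the upper half-plane, $z=x+iy$, $e(x)=e^{2\pi ix}$ and $G=PSL_2(\mathbf Z)$. We write $(\cdot,\cdot)_1$ and $(\cdot,\cdot)_4$ for the inner products on $G\backslash\mathbb H$ and $\Gamma_0(4)\backslash\mathbb H$ with the measure $y^{-2}dx\,dy$. Put $\Delta_k=y^2(\partial_x^2+\partial_y^2)-iky\partial_x$.

A function has weight 1/2 if it transforms under $\Gamma_0(4)$ like $y^{1/4}\sum_{m\in\mathbf Z}e(m^2z)$. Kohnen's space is spanned by the Maass cusp forms of weight 1/2 whose Fourier coefficients are supported on $m\equiv0,1\pmod 4$. Fix an orthonormal basis $F_1,F_2,\dots$ of this space, made up of eigenfunctions of $\Delta_{1/2}$ and of the Hecke operators $T_{p^2}$ for $p>2$ (see [K-S]). Write $\Delta_{1/2}F_j=-(\frac14+r_j^2)F_j$ and
$$F_j(z)=\sum_{m\ne0}b_j(m)\,W_{\frac14\operatorname{sgn}m,\,ir_j}(4\pi|m|y)\,e(mx).$$

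By a *discriminant* we mean a nonzero integer $\equiv0,1\pmod4$, and we count $1$ as fundamental. For each $j$ there is a fundamental discriminant $D$ with $b_j(D)\neq0$. The Shimura lift $\varphi_j=\operatorname{Shim}F_j$ is
$$\varphi_j(z)=\frac1{b_j(D)}\sum_{m\ne0}|m|^{1/2}\Bigg(\sum_{0<n\mid m}n^{-3/2}\Big(\frac Dn\Big)b_j\Big(\frac{Dm^2}{n^2}\Big)\Bigg)W_{0,2ir_j}(4\pi|m|y)\,e(mx).$$
It is independent of $D$. It is an even Hecke–Maass cusp form for $G$ with first coefficient $1$, and $\Delta_0\varphi_j=-(\frac14+4r_j^2)\varphi_j$; see [D-I-T2, Section 10].

**1.3. Zagier $L$-functions.** For a discriminant $d$ and $\operatorname{Re}s>1$ put
$$L(s,d)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q\ge1}\frac{\#\{r\bmod 2q:\ r^2\equiv d \ (\mathrm{mod}\ 4q)\}}{q^s},\qquad L^*(s,d)=|d|^{s/2}L(s,d).\tag{1.1}$$
For fundamental $D$ one has $L(s,D)=\sum_{n\ge1}(\frac Dn)n^{-s}$, and $L(s,Dl^2)$ is $L(s,D)$ times a Dirichlet polynomial [S-Y, (4), (5)]. Thus $L(s,d)$ is entire unless $d$ is a square.

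**1.4. Quadratic forms.** Let $\delta<0$ be a discriminant. Let $\mathcal Q_\delta$ be the set of all integral forms $[A,B,C]=AX^2+BXY+CY^2$ of discriminant $\delta$, positive or negative definite. The group $G$ acts on it by linear substitutions $Q\mapsto Q^\gamma$, with finitely many orbits. The Heegner point $z_Q$ is the zero of $Q(z,1)$ in $\mathbb H$, and $M_Q$ is the order of its stabilizer in $G$.

Suppose that $D$ is fundamental and $\delta/D$ is a discriminant. The genus character $\omega_D(Q)$ is $0$ if $(A,B,C,D)>1$. Otherwise it is $(\frac Dn)$, for any $n$ prime to $D$ that $Q$ represents. It is well defined and $G$-invariant [K].

Take two such pairs $(D_1,\delta_1)$ and $(D_2,\delta_2)$, and let $G$ act diagonally on $\mathcal Q_{\delta_1}\times\mathcal Q_{\delta_2}$. This action preserves the codiscriminant
$$f(Q_1,Q_2)=B_1B_2-2A_1C_2-2A_2C_1 .$$
For $f^2>|\delta_1\delta_2|$ define
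$$h_{D_1,D_2}(\delta_1,\delta_2,f)=\sum_{\substack{(Q_1,Q_2)\bmod G\\ f(Q_1,Q_2)=f}}\omega_{D_1}(Q_1)\omega_{D_2}(Q_2),$$
and put
$$E_{\delta_1,\delta_2,D_1,D_2}=\sum_{\substack{(Q_1,Q_2)\bmod G\\ Q_1\in\mathbf Q\,Q_2}}\frac{\omega_{D_1}(Q_1)\omega_{D_2}(Q_2)}{M_{Q_1}} .$$
Both sums are finite, by (2.6) below and the discreteness of $G$.

**1.5. Statement of the theorem.** Condition $A_\beta$ on a function $\chi$ means that $\chi$ is even, holomorphic and $O((1+|z|)^{-\beta})$ in the strip $|\operatorname{Im}z|<\beta$. With $F$ the Gauss hypergeometric function, put
$$T_\chi(y)=\frac1{2\pi}\int_0^\infty\left|\frac{\Gamma(\frac14+iz)\Gamma(\frac34+iz)}{\Gamma(2iz)}\right|^2F\big(\tfrac14-iz,\tfrac14+iz,1;-y\big)\chi(z)\,dz\qquad(y\ge0).$$
The symbol $\delta_{1,D}$ is $1$ for $D=1$ and $0$ otherwise.

**THEOREM 1.1.** *For $i=1,2$ let $\delta_i=D_id_i$, where $D_i>0$ is a fundamental discriminant and $d_i<0$ is any discriminant. Let $\chi$ satisfy Condition $A_\beta$ for some $\beta>2$. Then*
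$$\begin{aligned}
&\frac{12}{\pi^2}\,\delta_{1,D_1}\delta_{1,D_2}L^*(1,\delta_1)L^*(1,\delta_2)\,\chi\Big(\frac i4\Big)\\
&+144\pi|\delta_1\delta_2|^{3/4}\sum_{j\ge1}(\varphi_j,\varphi_j)_1\,b_j(D_1)\overline{b_j(d_1)}\,b_j(d_2)\overline{b_j(D_2)}\,\chi(r_j)\\
&+\int_{-\infty}^\infty\frac{L^*(\frac12-2i\rho,D_1)L^*(\frac12-2i\rho,d_1)L^*(\frac12+2i\rho,D_2)L^*(\frac12+2i\rho,d_2)}{\zeta(1+4i\rho)\zeta(1-4i\rho)}\,\chi(\rho)\,d\rho\\
&\qquad=E_{\delta_1,\delta_2,D_1,D_2}T_\chi(0)+\sum_{f\in\mathbf Z,\ f^2>|\delta_1\delta_2|}h_{D_1,D_2}(\delta_1,\delta_2,f)\,T_\chi\Big(\frac{f^2}{|\delta_1\delta_2|}-1\Big),
\end{aligned}\tag{1.2}$$
*and all the series and integrals converge absolutely.*

**REMARK 1.1.** This is Theorem 1.1 of [B2], where $\beta$ is an unspecified large constant. Our proof uses only that $\chi$ is even, holomorphic and $O((1+|z|)^{-2-\epsilon})$ in a strip $|\operatorname{Im}z|\le\frac14+\epsilon$ with $\epsilon>0$.

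**1.6. Further notations.** Put
$$u(z,w)=\frac{|z-w|^2}{4\operatorname{Im}z\operatorname{Im}w},\qquad E(z,s)=\sum_{\gamma\in G_\infty\backslash G}(\operatorname{Im}\gamma z)^s,$$
where $G_\infty$ is the group of integer translations. The Eisenstein series $E(z,s)$ continues meromorphically in $s$ and has residue $3/\pi$ at $s=1$ [I].

Let $\delta=Dd$, with $D>0$ fundamental and $d<0$ a discriminant. Let $\Lambda_\delta$ be a set of representatives of the $G$-orbits in $\mathcal Q_\delta$. The *trace* of a $G$-invariant function $\phi$ on $\mathbb H$ is the finite sum
$$\operatorname{Tr}\phi=\operatorname{Tr}_{D,\delta}\phi=\sum_{Q\in\Lambda_\delta}\frac{\omega_D(Q)}{M_Q}\phi(z_Q).$$
Since $D>0$, we have $\omega_D(-Q)=\omega_D(Q)$. Hence the positive definite forms contribute exactly half of this sum.

A form in $\mathcal Q_\delta$ is determined by its Heegner point and its sign. The group $G$ preserves the sign, and $z_{Q^\gamma}=\gamma^{-1}z_Q$. So $Q$ and $z_Q$ have the same stabilizer, and as $\gamma$ runs through $G$, the form $Q^\gamma$ covers the orbit of $Q$ exactly $M_Q$ times. This gives the unfolding rule
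$$\phi(z)=\sum_{\gamma\in G}\psi(\gamma z)\quad\Longrightarrow\quad\operatorname{Tr}\phi=\sum_{Q\in\mathcal Q_\delta}\omega_D(Q)\psi(z_Q),\tag{1.3}$$
valid whenever the first series converges absolutely.

**1.7. Outline of the proof.** We take the trace in both variables of the kernel
$$K(z,w)=\sum_{\gamma\in G}k\big(u(z,\gamma w)\big),\qquad k(u)=T_\chi\big(4u(1+u)\big).\tag{1.4}$$
The definition of $K$ gives the right side of (1.2), and the spectral expansion of $K$ gives the left side.

Apart from standard facts we quote three results, stated below as Theorems A, B and C. Theorem A is the pre-trace formula, which replaces the Parseval identity used in [B2]. Theorems B and C are the Katok–Sarnak formula, with the bijectivity of the Shimura lift, and an identity of Kohnen. Biró also takes these from the literature. No lemma of [B2] is assumed.

The saving can be explained as follows. The two automorphic functions of [B2] are sums of point-pair invariants centred at Heegner points, so their inner product involves the convolution of two point-pair invariants. This convolution has to be computed, and $\chi$ has to be factored accordingly (Section 2 and Subsection 4.1 there). The factorization is made for rapidly decaying entire $\chi$. A limiting argument follows, based on bounds for Fourier coefficients, Petersson norms and class numbers (Subsection 4.2 there). With the single kernel (1.4), none of these steps arises.

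## 2. An automorphic kernel and pairs of quadratic forms

In Subsection 2.1 we expand $K$ spectrally. In Subsection 2.2 we compute its double trace from the definition.

**2.1. The spectral expansion.** Let $U_1,U_2,\dots$ be an orthonormal basis of the cuspidal subspace of $L^2(G\backslash\mathbb H)$ consisting of Hecke–Maass forms, with $\Delta_0U_l=-(\frac14+t_l^2)U_l$. Each $U_l$ is even or odd under $z\mapsto-\bar z$.

**THEOREM A** (Selberg; see [I, Theorem 7.4 and Section 1.8]). *Let $H$ be even, holomorphic and $O((1+|t|)^{-2-\epsilon})$ for $|\operatorname{Im}t|\le\frac12+\epsilon$, where $\epsilon>0$. Put*
$$k_H(u)=\frac1{2\pi}\int_0^\infty F\big(\tfrac12-it,\tfrac12+it,1;-u\big)H(t)\,t\tanh(\pi t)\,dt.\tag{2.1}$$
*Then for all $z,w\in\mathbb H$,*
$$\sum_{\gamma\in G}k_H\big(u(z,\gamma w)\big)=\frac3\pi H\Big(\frac i2\Big)+\sum_{l\ge1}H(t_l)\overline{U_l(z)}U_l(w)+\frac1{4\pi}\int_{-\infty}^\infty H(t)E(z,\tfrac12-it)E(w,\tfrac12+it)\,dt,$$
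*and both sides converge absolutely.*

**LEMMA 2.1.** *Let $\chi$ be as in Theorem 1.1. Then the series (1.4) converges absolutely, and we have the absolutely convergent expansion*
$$K(z,w)=3\chi\Big(\frac i4\Big)+\pi\sum_{l\ge1}\chi\Big(\frac{t_l}2\Big)\overline{U_l(z)}U_l(w)+\frac12\int_{-\infty}^\infty\chi(\rho)E(z,\tfrac12-2i\rho)E(w,\tfrac12+2i\rho)\,d\rho.\tag{2.2}$$

*Proof.* For $t>0$ the duplication and reflection formulas give
$$\left|\frac{\Gamma(\frac14+\frac{it}2)\Gamma(\frac34+\frac{it}2)}{\Gamma(it)}\right|^2=2\pi\left|\frac{\Gamma(\frac12+it)}{\Gamma(it)}\right|^2=2\pi t\tanh(\pi t).\tag{2.3}$$
For $u\ge0$ Gauss's quadratic transformation [G-R, 9.133] gives
$$F\big(\tfrac14-\tfrac{it}2,\tfrac14+\tfrac{it}2,1;-4u(1+u)\big)=F\big(\tfrac12-it,\tfrac12+it,1;-u\big).\tag{2.4}$$
Substitute $z=t/2$ in the definition of $T_\chi$. By (2.3) and (2.4),
$$T_\chi\big(4u(1+u)\big)=\frac12\int_0^\infty F\big(\tfrac12-it,\tfrac12+it,1;-u\big)\chi\Big(\frac t2\Big)\,t\tanh(\pi t)\,dt .$$
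Thus $k=k_H$ with $H(t)=\pi\chi(t/2)$. This $H$ satisfies the hypotheses of Theorem A, and (2.2) follows on putting $t=2\rho$ in the Eisenstein integral. ∎

**2.2. The kernel at pairs of Heegner points.** Let $\mathcal S$ be the number obtained from $K(z,w)$ by applying $\operatorname{Tr}_{D_1,\delta_1}$ in $z$ and $\operatorname{Tr}_{D_2,\delta_2}$ in $w$.

**LEMMA 2.2.** *The right side of (1.2) converges absolutely and equals $\mathcal S$.*

*Proof.* Unfolding in $w$ by (1.3), we get the absolutely convergent sum
$$\mathcal S=\sum_{Q_1\in\Lambda_{\delta_1}}\frac1{M_{Q_1}}\sum_{Q_2\in\mathcal Q_{\delta_2}}\omega_{D_1}(Q_1)\omega_{D_2}(Q_2)\,k\big(u(z_{Q_1},z_{Q_2})\big).\tag{2.5}$$
For $\nu=1,2$ write $z_{Q_\nu}=x_\nu+iy_\nu$. Then $Q_\nu=\pm\frac{\sqrt{|\delta_\nu|}}{2y_\nu}[1,-2x_\nu,x_\nu^2+y_\nu^2]$. Hence $f=f(Q_1,Q_2)$ satisfies
$$\frac{|f|}{\sqrt{|\delta_1\delta_2|}}=\frac{(x_1-x_2)^2+y_1^2+y_2^2}{2y_1y_2}=1+2u(z_{Q_1},z_{Q_2}).\tag{2.6}$$
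Since $4u(1+u)=(1+2u)^2-1$, the last factor in (2.5) equals $T_\chi(f^2/|\delta_1\delta_2|-1)$. We also see that $f^2\ge|\delta_1\delta_2|$. Equality holds exactly when $z_{Q_1}=z_{Q_2}$, that is, when the forms are proportional.

Now collect the terms of (2.5) by $G$-orbits of pairs. An orbit determines $Q_1\in\Lambda_{\delta_1}$, and it determines $Q_2$ up to the stabilizer of $Q_1$.

If $z_{Q_1}=z_{Q_2}$, this stabilizer fixes $Q_2$. The orbit then occurs once, with weight $1/M_{Q_1}$. These orbits contribute $E_{\delta_1,\delta_2,D_1,D_2}T_\chi(0)$.

If $z_{Q_1}\ne z_{Q_2}$, only the identity fixes both points. The orbit then occurs $M_{Q_1}$ times, with total weight $1$. These orbits contribute the sum over $f$ in (1.2). ∎

## 3. Traces over Heegner points

Here we evaluate the traces of the functions occurring in (2.2). Throughout the section $\delta=Dd$ and $\operatorname{Tr}=\operatorname{Tr}_{D,\delta}$ are as in Subsection 1.6.

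**3.1. Cusp forms.** We use the Katok–Sarnak formula [K-S] in the form given by Duke, Imamoğlu and Tóth [D-I-T2, Proposition 6]; see also [I-L-T, Theorem 1.4]. The bijectivity statement rests on the work of Baruch and Mao [B-M, Theorem 1.2].

**THEOREM B.** *Every even Hecke–Maass cusp form for $G$ with first coefficient $1$ equals $\varphi_j$ for exactly one $j$. If $D>0$ is a fundamental discriminant and $d<0$ is any discriminant, then*
$$\sum_{\substack{Q\in\Lambda_{Dd}\\ Q\text{ positive definite}}}\frac{\omega_D(Q)}{M_Q}\varphi_j(z_Q)=6\,|Dd|^{3/4}(\varphi_j,\varphi_j)_1\,\overline{b_j(D)}\,b_j(d).$$

So we may take the even $U_l$ to be the functions $\varphi_j/(\varphi_j,\varphi_j)_1^{1/2}$, with $t_l=2r_j$. Counting forms of both signs, we get for them
$$\operatorname{Tr}U_l=12\,|\delta|^{3/4}(\varphi_j,\varphi_j)_1^{1/2}\,\overline{b_j(D)}\,b_j(d).\tag{3.1}$$
The odd $U_l$ have trace $0$. Indeed, the map $Q(X,Y)\mapsto Q(X,-Y)$ permutes the $G$-orbits, preserves $\omega_D(Q)$ and $M_Q$, and sends $z_Q$ to $-\overline{z_Q}$.

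**3.2. The Eisenstein series and the constant function.** For $q\ge1$ put
$$S_q(D,d)=\sum_{\substack{r\bmod 2q\\ r^2\equiv Dd\ (\mathrm{mod}\ 4q)}}\omega_D\Big(\Big[q,r,\frac{r^2-Dd}{4q}\Big]\Big).$$
We need the zero-frequency case of Kohnen's identity [K, Proposition 5]. For its weight 1/2 version see [B1, Theorem A] or [D-I-T1].

**THEOREM C.** *For a fundamental discriminant $D$, a discriminant $d$ and $q\ge1$, we have*
$$S_q(D,d)=\sum_{nc=q}\Big(\frac Dn\Big)g_d(c),\qquad g_d(c)=\frac{(1-i)\kappa_c}{4\sqrt c}\sum_{\substack{1\le a\le4c\\(a,4c)=1}}\Big(\frac{4c}a\Big)\varepsilon_a\,e\Big(\frac{ad}{4c}\Big).$$
*Here $\kappa_c$ is $2$ for odd $c$ and $1$ for even $c$, while $\varepsilon_a$ is $1$ for $a\equiv1$ and $i$ for $a\equiv3\pmod4$.*

All that matters for us is that $g_d(c)=O(\sqrt c)$ and that $g_d$ does not depend on $D$. The idea of exploiting this by a comparison with $D=1$ is Biró's [B2, Subsection 3.2].

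**LEMMA 3.1.** *We have, as meromorphic functions of $s$,*
$$\operatorname{Tr}E(\cdot,s)=2^{1-s}\,\frac{L^*(s,D)L^*(s,d)}{\zeta(2s)}.\tag{3.2}$$
*Moreover,*
$$\operatorname{Tr}1=\frac2\pi\,\delta_{1,D}\,L^*(1,\delta).\tag{3.3}$$

*Proof.* Let $\operatorname{Re}s>2$. Apply (1.3) with $\psi(x+iy)=y^s$ for $0\le x<1$ and $\psi=0$ elsewhere, so that $\phi=E(\cdot,s)$. A positive definite form $[q,r,\ast]\in\mathcal Q_\delta$ has Heegner point $(-r+i\sqrt{|\delta|})/(2q)$. Counting forms of both signs and using Theorem C, we get
$$\operatorname{Tr}E(\cdot,s)=2\Big(\frac{\sqrt{|\delta|}}2\Big)^s\sum_{q\ge1}\frac{S_q(D,d)}{q^s}=2^{1-s}|\delta|^{s/2}L(s,D)\sum_{c\ge1}\frac{g_d(c)}{c^s}.$$
Theorem C with $D=1$, together with (1.1), gives
$$\sum_{c\ge1}\frac{g_d(c)}{c^s}=\frac1{\zeta(s)}\sum_{q\ge1}\frac{S_q(1,d)}{q^s}=\frac{L(s,d)}{\zeta(2s)}.$$
This proves (3.2) for $\operatorname{Re}s>2$, and hence for all $s$.

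Now take residues at $s=1$. The left side of (3.2) gives $\frac3\pi\operatorname{Tr}1$. On the right, $L(s,d)$ is entire because $d<0$, and $L(s,D)$ is entire unless $D=1$, when it equals $\zeta(s)$. So the right side gives $\frac6{\pi^2}\delta_{1,D}L^*(1,\delta)$, and (3.3) follows. ∎

## 4. Proof of Theorem 1.1

Apply $\operatorname{Tr}_{D_1,\delta_1}$ in $z$ and $\operatorname{Tr}_{D_2,\delta_2}$ in $w$ to (2.2). Each trace is a finite linear combination of point values with real coefficients. It can therefore be applied term by term, it commutes with complex conjugation, and it preserves absolute convergence.

By Lemma 2.2, the left side of (2.2) becomes the right side of (1.2). It remains to identify the three terms on the right side of (2.2).

By (3.3), the constant term becomes
$$3\Big(\frac2\pi\Big)^2\delta_{1,D_1}\delta_{1,D_2}L^*(1,\delta_1)L^*(1,\delta_2)\,\chi\Big(\frac i4\Big),$$
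which is the first line of (1.2).

The odd cusp forms contribute nothing. By (3.1), the even ones contribute
$$12^2\pi\,|\delta_1\delta_2|^{3/4}\sum_{j\ge1}(\varphi_j,\varphi_j)_1\,b_j(D_1)\overline{b_j(d_1)}\;\overline{b_j(D_2)}b_j(d_2)\,\chi(r_j),$$
which is the second line.

In the integral, use (3.2) at $s=\frac12-2i\rho$ for the first trace and at $s=\frac12+2i\rho$ for the second. The numerical factor is $\frac12\cdot2^{\frac12+2i\rho}\cdot2^{\frac12-2i\rho}=1$, and the zeta factors in the denominator are $\zeta(1-4i\rho)\zeta(1+4i\rho)$. This gives the third line and completes the proof. ∎
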